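\documentclass[12pt]{article}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem, hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\p}{\partial}
\newcommand{\runin}[1]{\par\vspace{.5em}\noindent\textbf{#1.}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RE}{Re}
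\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\grad}{grad}

\title{An elementary construction of\\ polyhedral K\"ahler metrics on \(\CP^n\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of de Borbon and Panov that characterizes the weighted hyperplane arrangements in \(\CP^n\) carrying a polyhedral K\"ahler metric with cone angles less than \(2\pi\). The Levi-Civita connection is written down from a finite-dimensional minimization problem. For \(n\geq 2\) we show by linear algebra that the resulting Dunkl connection is rigid, and we deduce that it is unitary. No version of the Kobayashi--Hitchin correspondence is used, and the arrangement is never blown up.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{polyhedral K\"ahler} (PK) metric on \(\CP^n\) is a piecewise Euclidean metric that is K\"ahler away from a divisor (Definition \ref{def:pk}). De Borbon and Panov \cite{cpn}, extending the case \(n=2\) due to Panov \cite{panov}, determined when there is such a metric with prescribed cone angles less than \(2\pi\) along a hyperplane arrangement. Their proof applies Mochizuki's Kobayashi--Hitchin correspondence \cite{mochizuki} and Ohtsuki's residue formula on the De Concini--Procesi model of the arrangement. It also depends on the stability theorem of \cite{miyaokayau} and on the structure theory of PK cones in \cite{pkc}. This paper gives a proof that needs none of these. Apart from textbook material, it uses only the four general facts stated in the Appendix.

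\subsection{Main result}

Put \(N=n+1\geq 2\) and \(V=\C^N\). Let \(\mH\) be a finite set of hyperplanes in \(\CP^n\), which we also view as linear hyperplanes \(H=\ker h\) in \(V\). A \emph{flat} is an intersection of members of \(\mH\) in \(V\). Let \(\mL^2\) be the set of flats of codimension \(2\), and let \(\mG^2\subset\mL^2\) consist of those lying in at least three members of \(\mH\). Given weights \(\ba=(a_H)\), set
\[
a_L=\frac12\sum_{H\supset L}a_H \quad (L\in\mG^2), \qquad B_H=\big|\{L\in\mG^2 \mid L\subset H\}\big|-1 .
\]
The \emph{Hirzebruch quadratic form} is
\[
Q(\ba)=\sum_{L\in\mG^2}a_L^2-\frac12\sum_{H}B_H\,a_H^2-\frac{1}{2N}\Big(\sum_H a_H\Big)^2 .
\]
When \(n=1\) and \(|\mH|\geq3\) we have \(\mG^2=\{0\}\), and \(Q\) vanishes identically.

\begin{theorem}[de Borbon--Panov \cite{cpn}]\label{thm:main}
Let \(\alpha_H\in(0,1)\) and \(a_H=1-\alpha_H\) for \(H\in\mH\). The following are equivalent.
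\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(\CP^n\) has a PK metric with cone angle \(2\pi\alpha_H\) along each \(H\in\mH\).
\item The weights satisfy
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\sum_H a_H=n+1\);
\item \(\sum_{H\supset L}a_H<\codim L\) for every flat \(L\neq 0,V\);
\item \(Q(\ba)=0\).
\end{enumerate}
\end{enumerate}
\end{theorem}

Let \(D\subset\CP^n\) be the union of the hyperplanes, and let \(V^\circ\) be the complement of their union in \(V\). Under (2) there is a Hermitian inner product on \(V\) for which the \emph{Dunkl connections}
\begin{equation}\label{eq:dunkl}
\nabla^t=d-t\sum_H A_H\frac{dh}{h}, \qquad A_H=a_HP_H, \quad t\in\C,
\end{equation}
on \(TV^\circ\) are flat, where \(P_H\) is the orthogonal projection onto \(H^\perp\). This is due to de Borbon and Panov \cite{hirzebruchform}, and we reprove it in Section \ref{sec:dunkl}. The new step is the following.

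\begin{theorem}\label{thm:unitary}
Assume \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(n\geq2\), then \(\nabla^t\) has a non-zero parallel Hermitian form for every real \(t\). This form is definite when \(0<t<1\).
\item For every \(n\geq1\), the connection \(\nabla^1\) induces a flat connection with unitary monodromy on the tangent bundle of \(\CP^n\setminus D\).
\end{enumerate}
\end{theorem}

\subsection{Applications}

The connection in (b) is the Levi-Civita connection of the metric that we construct. Thus it can be computed from the minimum of an explicit function of a Hermitian matrix.

Part (a) bears on a question of Couwenberg, Heckman and Looijenga \cite[p.~112]{chl}: does every Dunkl system with real weights have a non-zero flat Hermitian form? In dimension \(2\) the answer is no \cite{dunklC2}. By \cite[\S4.2]{hirzebruchform}, the connections \eqref{eq:dunkl} with \(t>0\) are exactly the Dunkl connections with positive weights on essential irreducible arrangements. For these, the answer is therefore yes in every dimension \(\geq3\).

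\subsection{Outline}

In Section \ref{sec:dunkl} we define PK metrics, construct the Dunkl connection, and show that (i) and (ii) imply \(Q(\ba)\leq0\).

In Section \ref{sec:rigid} we prove that the residues \(A_H\) are infinitesimally rigid when \(n\geq2\). This takes the place of the Kobayashi--Hitchin correspondence.

In Section \ref{sec:1to2} we prove (1) \(\implies\) (2). The volume form gives (i) and (ii). Comparing two local scaling laws then gives \(Q(\ba)\geq0\).

In Section \ref{sec:2to1} we prove (2) \(\implies\) (1). The monodromy of \(\nabla^t\) agrees with its conjugate dual to first order in \(t\), and rigidity makes them equivalent to all orders. This leads to Theorem \ref{thm:unitary}. A vector field obtained from a linear ODE then shows that the metric is a cone near each point.

\runin{Earlier work}
Lemma \ref{lem:balanced} is a form of the theorems of Kempf--Ness and Barthe \cite{barthe}, and Proposition \ref{prop:welch} is the argument of \cite{hirzebruchform}. Deforming the trivial connection through \(\nabla^t\), and controlling the signature by means of parallel subbundles, are ideas of \cite[\S3]{chl}. There the Hermitian forms are constructed for reflection and Lauricella arrangements. The passage from infinitesimal rigidity to conjugacy goes back to Weil \cite{weil}. Local dilation fields appear in \cite{chl,panov}, and \cite{pkc,cpn} combine them with the criterion of \cite{lp}; we follow that plan, but without linearizing the field or splitting the metric. Equation \eqref{eq:linear} is known from \cite{panov,vee}. Schreiber and Veselov \cite{sv} checked a related rigidity property case by case for the known \(\vee\)-systems of rank \(3\). To our knowledge, Proposition \ref{prop:rigid}, Theorem \ref{thm:unitary}(a) and the proof of (iii) in Section \ref{sec:1to2} are new.

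\section{PK metrics and Dunkl connections}\label{sec:dunkl}

In Section \ref{sec:pk} we recall the definition of a PK metric and prove two bounds. In Sections \ref{sec:balanced} and \ref{sec:flat} we construct the connections \eqref{eq:dunkl}.

\subsection{PK metrics}\label{sec:pk}

Write \(D^\circ\) for the smooth locus of \(D\), and \(H^\circ=H\cap D^\circ\).

\begin{definition}\label{def:pk}
A \emph{PK metric} with cone angles \(2\pi\alpha_H\) is a metric \(g\) on \(\CP^n\setminus D\) with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item \(g\) is flat and K\"ahler.
\item Near each point of \(H^\circ\) there are holomorphic coordinates with \(H=\{z_1=0\}\) and
\(g=\alpha_H^2|z_1|^{-2a_H}|dz_1|^2+\sum_{j\geq2}|dz_j|^2\).
\item The distance \(d_g\) extends continuously to a complete length metric on \(\CP^n\) that induces the usual topology. This metric is polyhedral, that is, it has a triangulation whose simplices are isometric to Euclidean ones.
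\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bounds}
Suppose that \(g\) satisfies \textup{(P1)} and \textup{(P2)}. Then \(g\geq c\,g_{FS}\) for some \(c>0\), where \(g_{FS}\) is the Fubini--Study metric. Also, a local holomorphic vector field tangent to \(D\) has locally bounded \(g\)-norm.
\end{lemma}

\begin{proof}
Let \(\eta\) be a holomorphic \(1\)-form, or a holomorphic vector field tangent to \(D\), on an open subset of \(\CP^n\). Writing \(\eta\) in a parallel unitary frame shows that \(|\eta|_g^2\) is plurisubharmonic (psh) off \(D\). By (P2) it is bounded near each point of \(D^\circ\). By \ref{F:ext} it is locally bounded everywhere. The first claim follows by taking for \(\eta\) the differentials of coordinates.
\end{proof}

\subsection{The balanced inner product}\label{sec:balanced}

For the rest of this section we assume (i) and (ii). For a subspace \(W\subset V^*\) put \(m(W)=\sum_{h\in W}a_H\). Applying (ii) to the flat cut out by the forms \(h\in W\) gives
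\begin{equation}\label{eq:stable}
m(V^*)=N, \qquad m(W)<\dim W \quad\text{for } W\neq0,V^* .
\end{equation}
In particular the forms \(h\) span \(V^*\).

\begin{lemma}\label{lem:scalar}
An endomorphism of \(V\) that preserves every \(H\in\mH\) is scalar.
\end{lemma}

\begin{proof}
Each \(h\) lies in an eigenspace \(W_i\) of the transpose. If no \(W_i\) equals \(V^*\), then \(N=\sum m(W_i)<\sum\dim W_i\leq N\), which is absurd.
\end{proof}

\begin{lemma}\label{lem:balanced}
There is a Hermitian inner product on \(V\) such that \(\sum_H a_HP_H=\Id\).
\end{lemma}

\begin{proof}
Fix an inner product on \(V^*\). For traceless Hermitian \(S\) put
\[
f(S)=\sum_H a_H\log\frac{\langle e^Sh,h\rangle}{\langle h,h\rangle}.
\]
Let \(S\neq0\) have eigenvalues \(\lambda_1\leq\dots\leq\lambda_N\), and let \(W_j\) be the span of the first \(j\) vectors of an orthonormal eigenbasis. The function \(\tau\mapsto f(\tau S)\) is convex. Its slope at \(+\infty\) is
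\[
\sum_H a_H\,\lambda_{\min\{j\,\mid\, h\in W_j\}}=\sum_{j<N}(\lambda_{j+1}-\lambda_j)\big(j-m(W_j)\big)>0 ,
\]
where we used \(\sum\lambda_j=0\) and \eqref{eq:stable}. By convexity along rays and compactness of the unit sphere, \(f>0=f(0)\) outside a ball. So \(f\) has a minimum, and after changing the inner product we may assume that it is at \(S=0\). The equation \(df(0)=0\) says that the weighted sum of the orthogonal projections onto the lines \(\C h\) is scalar. By (i) the scalar is \(1\). Now take the dual inner product on \(V\).
\end{proof}

We fix this inner product. Let \(\nu_H\) be a unit normal to \(H\), and normalize \(h=\langle\cdot,\nu_H\rangle\). Put \(A_H=a_HP_H\). For \(L\in\mL^2\) put \(A_L=\sum_{H\supset L}A_H\), and let \(\Pi_L\) be the orthogonal projection onto \(L\). We write \(H\pitchfork H'\) if \(H\cap H'\in\mL^2\setminus\mG^2\). The Hilbert--Schmidt norm is denoted by \(\|\cdot\|\).

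\begin{proposition}\label{prop:welch}
We have \(Q(\ba)\leq0\). If \(Q(\ba)=0\), then
\begin{equation}\label{eq:relations}
A_L=a_L(\Id-\Pi_L) \ \text{ for } L\in\mG^2, \qquad \nu_H\perp\nu_{H'} \ \text{ for } H\pitchfork H' .
\end{equation}
\end{proposition}

\begin{proof}
Expand \(N=\tr(\sum A_H)^2\) and group the pairs \((H,H')\) by their intersection:
\[
N=\sum_{L\in\mG^2}\tr A_L^2-\sum_HB_Ha_H^2+\sum_H\sum_{H'\pitchfork H}\tr(A_HA_{H'}).
\]
The Hermitian operator \(A_L\) kills \(L\) and has trace \(2a_L\), so \(\tr A_L^2=2a_L^2+\|A_L-a_L(\Id-\Pi_L)\|^2\). Hence
\[
-2Q(\ba)=\sum_{L\in\mG^2}\|A_L-a_L(\Id-\Pi_L)\|^2+\sum_H\sum_{H'\pitchfork H}a_Ha_{H'}|\langle\nu_H,\nu_{H'}\rangle|^2 . \qedhere
\]
\end{proof}

\subsection{Flatness}\label{sec:flat}

The next criterion is due to Kohno; see also \cite[Proposition 2.3]{chl}. It holds for any arrangement. For \(L\in\mL^2\) with \(L\subset H\), let \(\ell_L\) be a linear equation of \(L\) in \(H\).

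\begin{lemma}\label{lem:kohno}
Let \(X_H\in\End V\), \(X_L=\sum_{H\supset L}X_H\) and \(\omega=\sum X_H\,dh/h\). Then \(\omega\wedge\omega=0\) if and only if \([X_L,X_H]=0\) for all \(L\in\mL^2\) and \(H\supset L\).
\end{lemma}

\begin{proof}
The residue of \(\omega\wedge\omega\) along \(H\) is \(\sum_{L\subset H}[X_H,X_L]\,d\ell_L/\ell_L\), and the forms \(d\ell_L/\ell_L\) are linearly independent over \(\C\). If all residues vanish, then \(\omega\wedge\omega\) is holomorphic on \(V\) and invariant under scaling, so it is zero.
\end{proof}

If (iii) holds, then \eqref{eq:relations} gives \([A_L,A_H]=0\) for \(H\supset L\). So every \(\nabla^t\) is flat.

\section{Rigidity of the Dunkl connection}\label{sec:rigid}

In this section we assume (i), (ii), (iii) and \(N\geq3\). We prove the following.

\begin{proposition}\label{prop:rigid}
Let \(c_H\in\End V\) for \(H\in\mH\), and put \(c_L=\sum_{H\supset L}c_H\). Suppose that
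\begin{enumerate}[label=\textup{(R\arabic*)}]
\item \(c_H=P_Hc_H+c_HP_H\) for all \(H\);
\item \([c_L,A_H]+[A_L,c_H]=0\) for all \(L\in\mL^2\) and \(H\supset L\);
\item \(\sum_Hc_H=0\).
\end{enumerate}
Then there is \(X\in\End V\) such that \(c_H=[X,A_H]\) for all \(H\).
\end{proposition}

The hypothesis \(N\geq3\) enters through the lemma of Section \ref{sec:three}. We deduce the proposition in Section \ref{sec:pfrigid}.

\subsection{A lemma in dimension three}\label{sec:three}

This lemma involves neither weights nor an inner product.

\begin{lemma}\label{lem:three}
Consider a finite set of planes \(H=\ker h\) in \(\C^3\) with zero intersection. Let \(w_H\in H\), let \(\theta_H\) be the endomorphism \(z\mapsto h(z)w_H\), and put \(\theta_L=\sum_{H\supset L}\theta_H\). Suppose that \(\theta_L\) has image in \(L\) for every \(L\in\mL^2\). Then, for each \(L\in\mL^2\), either \(\theta_L=0\) or \(w_H\in L\) for all \(H\supset L\).
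\end{lemma}

\begin{proof}
For every \(H\), the sum \(\sum_{H'}\theta_{H'}=\theta_H+\sum_{L\subset H}(\theta_L-\theta_H)\) has image in \(H\). So this sum is zero. For \(x\) outside the planes and \(y\in\C^3\), define
\[
\theta(y)=\sum_H\frac{h(y)}{h(x)}\,\theta_H .
\]
Then \(\theta(y)z=\theta(z)y\) and \(\theta(x)=0\), so \(\theta(y)x=0\).

\runin{Step 1: \(\theta(y)\) is nilpotent}
Let \(\theta^L(y)\) be the part of \(\theta(y)\) coming from the planes \(H\supset L\). It is traceless and kills \(L\). It sends \(x\) to \(\theta_Ly\in L\), so it has a kernel on the plane \(\C^3/L\). Hence it is nilpotent. Since \(\theta_H^2=0\), we get \(\tr\theta(y)^2=\sum_L\tr\theta^L(y)^2=0\). Also \(\tr\theta(y)=0\). Therefore the maps \(\bar\theta(y)\) induced on \(\C^3/\C x\) form a linear space of nilpotent \(2\times2\) matrices. Such a space has dimension at most \(1\).

\runin{Step 2: the maps \(\theta(y)\) commute}
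If \(\bar\theta\) vanishes for all \(x\), then all products \(\theta(y)\theta(y')\) vanish. Otherwise fix \(y_0,z_0\) so that \(v(x)=\theta(y_0)z_0\) is independent of \(x\) on a dense open set, and work on this set. By Step 1, every \(\theta(y)\) has image in \(\C x+\C v\), and
\[
\theta(y)v=\beta(y)\,x
\]
for a linear form \(\beta\) depending on \(x\). As functions of \(x\), the vector \(v\) is homogeneous of degree \(-1\) and \(\beta\) is homogeneous of degree \(-3\).

Take the divergence of this equation with respect to \(x\), keeping \(y\) fixed. The right side gives \(-3\beta(y)+3\beta(y)=0\). The left side gives \(\tr(\theta(y)\circ Dv)\), because \(h(w_H)=0\). So \(\tr(\theta(y)\circ Dv)=0\) for all \(y\). At a given point \(x\) we may put \(y=v(x)\). As \(\theta(v)z=\beta(z)x\) and \(Dv(x)=-v\), we obtain \(\beta(v)=0\).

Clearly \(\beta(x)=0\) as well, so \(\theta(v)\) kills \(\C x+\C v\). It follows that \(\theta(y)\theta(y')z\) vanishes whenever one of \(y,y',z\) lies in \(\C x+\C v\). It is thus a trilinear map on a one-dimensional quotient, and so it is symmetric.

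\runin{Step 3: conclusion}
By Step 2 and Lemma \ref{lem:kohno}, \([\theta_L,\theta_H]=0\) for \(H\supset L\). Since \(\theta_H\theta_L=0\), this means \(\theta_Lw_H=0\). If \(\theta_L\neq0\), its kernel is a plane \(K\supset L\). Then \(w_H\in H\cap K=L\) for all \(H\supset L\), with the possible exception of \(H=K\). There is no exception, because \(\theta_L\) has image in \(L\).
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}\label{sec:pfrigid}

\runin{Step 1: normalization}
The tuples \(([X,A_H])\) satisfy (R1)--(R3). Subtracting one of them, we may assume that \((c_H)\) is orthogonal to all of them for the inner product \(\sum_Ha_H^{-1}\tr(c_Hc_H'^{\,*})\). This means that \(\sum_H[c_H,P_H]=0\). We will show that \(c_HP_H=0\) for all \(H\). The tuple \((c_H^*)\) satisfies the same hypotheses, so we also get \(P_Hc_H=0\), and then \(c_H=0\) by (R1).

Put \(w_H=c_H\nu_H\), \(\theta_H=c_HP_H=h(\cdot)\,w_H\) and \(\theta_L=\sum_{H\supset L}\theta_H\). By (R1), \(P_Hc_HP_H=0\), so \(w_H\in H\). By (R1), (R3) and the normalization, \(\sum_H\theta_H=0\).

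\runin{Step 2: \(\theta_L\) has image in \(L\)}
Let \(L\in\mG^2\) and \(H\supset L\). By (R1), \(\Pi_Lc_H=\Pi_L\theta_H\). Multiply (R2) on the left by \(\Pi_L\) and apply it to \(\nu_H\), to get
\begin{equation}\label{eq:move}
a_H\,\Pi_L\theta_L\nu_H=a_L\,\Pi_Lw_H .
\end{equation}
The operator \(T=\Pi_L\theta_L\) kills \(L\), so \(a_L\|T\|^2=\tr(TA_LT^*)=\sum_{H\supset L}a_H|T\nu_H|^2\). Thus
\begin{equation}\label{eq:normT}
\|\Pi_L\theta_L\|^2=\sum_{H\supset L}\frac{a_L}{a_H}\,|\Pi_Lw_H|^2 .
\end{equation}
Next fix \(H\). In the following formulas \(L\) runs over the members of \(\mG^2\) contained in \(H\). We have \(\Id=\sum_LA_L-B_HA_H+\sum_{H'\pitchfork H}A_{H'}\). Evaluating this Hermitian form on \(\nu_H\) and on \(w_H\), and using \eqref{eq:relations}, gives
\begin{gather}
1=\sum_La_L-B_Ha_H , \label{eq:linear}\\
|w_H|^2=\sum_La_L\big(|w_H|^2-|\Pi_Lw_H|^2\big)+\sum_{H'\pitchfork H}a_{H'}|h'(w_H)|^2 . \notag
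\end{gather}
Combine these two equations, divide by \(a_H\), and sum over \(H\). By \eqref{eq:normT} the result is
\[
\sum_{L\in\mG^2}\|\Pi_L\theta_L\|^2=\sum_HB_H|w_H|^2+\sum_H\sum_{H'\pitchfork H}\frac{a_{H'}}{a_H}\,|h'(w_H)|^2 .
\]
On the other hand \(\theta_H\) and \(\theta_{H'}\) are orthogonal when \(H\pitchfork H'\). So expanding \(\|\sum\theta_H\|^2=0\) gives
\[
\sum_{L\in\mG^2}\|\theta_L\|^2=\sum_HB_H|w_H|^2 .
\]
Since \(\|\Pi_L\theta_L\|\leq\|\theta_L\|\), we conclude that \(\theta_L=\Pi_L\theta_L\) for \(L\in\mG^2\), and that \(w_H\in H\cap H'\) for \(H\pitchfork H'\). Hence \(\theta_L\) has image in \(L\) for all \(L\in\mL^2\).

\runin{Step 3: \(w_H=0\)}
Fix \(H\), and suppose that \(L\in\mL^2\) satisfies \(L\subset H\) and \(w_H\notin L\). By Step 2, \(L\in\mG^2\). For each flat \(M\subset L\) of codimension \(3\), apply Lemma \ref{lem:three} in \(V/M\) to the hyperplanes containing \(M\). It shows that \(\theta_L\) has image in \(M\). These flats \(M\) have zero intersection, so \(\theta_L=0\). By \eqref{eq:move}, \(w_H\perp L\), and hence \(L=H\cap w_H^\perp\).

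So there is at most one such \(L\). Since \(A_Hw_H=0\), we have
\[
w_H=\sum_{H'}A_{H'}w_H=\sum_{L\in\mL^2,\ L\subset H}A_Lw_H .
\]
The right side is \(0\) if there is no such \(L\), and \(a_Lw_H\) if there is one. As \(L\neq0\), condition (ii) gives \(a_L<1\). In both cases \(w_H=0\). \qed

\section{PK metric \(\implies\) numerical constraints}\label{sec:1to2}

Let \(g\) be a PK metric with cone angles \(2\pi\alpha_H\). In Section \ref{sec:volume} we prove (i) and (ii). In Sections \ref{sec:dil1} and \ref{sec:normal} we study the local dilations of \(g\) and the metric that \(g\) induces on the conormal bundle of each hyperplane. In Section \ref{sec:pf12} we deduce (iii).

\subsection{The volume form}\label{sec:volume}

\begin{lemma}\label{lem:volume}
Conditions \textup{(i)} and \textup{(ii)} hold. In an affine chart, the volume form of \(g\) is a constant multiple of \(\prod_H|h|^{-2a_H}\) times Lebesgue measure.
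\end{lemma}

\begin{proof}
Write the pullback of the volume form to \(V^\circ\) as \(F\,|\iota_x(dx_0\wedge\dots\wedge dx_n)|^2\). Then \(F\) is homogeneous of degree \(-2N\). By (P1) and (P2), the function \(u=\log\big(F\prod|h|^{2a_H}\big)\) is pluriharmonic outside the flats of codimension \(2\). By \ref{F:ext} it extends to \(V\). It satisfies
\[
u(\lambda x)=u(x)+2\Big(\sum a_H-N\Big)\log|\lambda| .
\]
Letting \(\lambda\to0\) proves (i) and shows that \(u\) is constant.

By (P3), \(\CP^n\) is a finite union of Euclidean simplices of dimension at most \(2n\), so the volume is finite. Near a general point of a flat \(L\neq0\), the density is comparable to \(\prod_{H\supset L}|h|^{-2a_H}\). This is a homogeneous function of degree \(-2\sum_{H\supset L}a_H\) in \(\codim L\) complex variables. Its integrability near the origin gives (ii).
\end{proof}

\subsection{Dilations}\label{sec:dil1}

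The flow \(\phi_\tau\) of a holomorphic vector field \(e\) always means its flow in real time.

\begin{lemma}\label{lem:dil1}
Near each \(p\in D\) there is a holomorphic vector field \(e\), tangent to the hyperplanes, such that \(e(p)=0\) and \(\phi_\tau^*g=e^{2\tau}g\). Every eigenvalue of its linear part \(De(p)\) has real part at least \(1\).
\end{lemma}

\begin{proof}
By \ref{F:lp}, a small ball \(U\) about \(p\) is a ball about the tip of a Euclidean cone. So \(u=\frac12d_g(p,\cdot)^2\) has second derivative \(1\) along unit speed minimizing geodesics in \(U\). In local flat unitary coordinates \(\xi\) on \(U\setminus D\), it follows that \(u=\frac12|\xi-\xi_0|^2+\text{const}\). The constant is zero, because the gradient of a distance function has length \(1\). Thus \(\grad u\) is a holomorphic vector field \(e\) with \(\nabla e=\Id\). Its flow multiplies both \(g\) and \(u\) by \(e^{2\tau}\).

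In the coordinates of (P2), the difference between \(e\) and \(\alpha_H^{-1}z_1\p_1+\sum_{j\geq2}z_j\p_j\) is parallel and single-valued. So it is a constant combination of \(\p_2,\dots,\p_n\). Hence \(e\) extends across \(D^\circ\) and is tangent to it. By Hartogs' theorem it extends to \(U\).

By continuity, \(d_g(p,\phi_{-\tau}x)=e^{-\tau}d_g(p,x)\) for all \(x\in U\) and \(\tau\geq0\). In particular \(e(p)=0\). By Lemma \ref{lem:bounds}, in an affine chart we have \(|\phi_{-\tau}x-p|\leq Ce^{-\tau}\) uniformly in \(x\). Cauchy's estimate gives \(\|\exp(-\tau De(p))\|\leq C'e^{-\tau}\), and the last claim follows.
\end{proof}

\subsection{The conormal bundle of a hyperplane}\label{sec:normal}

Assume \(n\geq2\) and fix \(H\). For a local holomorphic equation \(f\) of \(H\) put
\[
\psi_f=\log\big(|df|_g^2\,|f|^{-2a_H}\big).
\]
This function is psh off \(D\) and locally bounded above near \(D^\circ\). By \ref{F:ext} it extends as a psh function, which we restrict to \(H\). In the coordinates of (P2) we find \(\psi_f=\alpha_H\log|\p_1f|^2+\text{const}\) on \(H^\circ\). So \(\psi_f\) is pluriharmonic on \(H^\circ\), and for a nowhere vanishing holomorphic function \(k\),
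\begin{equation}\label{eq:change}
\psi_{kf}=\psi_f+\alpha_H\log|k|^2 \quad\text{on } H .
\end{equation}
By \ref{F:support}, there are numbers \(b_{L,H}\geq0\), for \(L\in\mL^2\) with \(L\subset H\), such that \(\psi_f-\sum_Lb_{L,H}\log|\ell_L|^2\) is pluriharmonic on \(H\) in any affine chart.

\begin{lemma}\label{lem:degree}
\(\sum_{L\subset H}b_{L,H}=\alpha_H\).
\end{lemma}

\begin{proof}
For a linear form \(\lambda\) on \(V\), consider
\[
\psi_{h/\lambda}+\alpha_H\log|\lambda|^2-\sum_Lb_{L,H}\log|\ell_L|^2 .
\]
By \eqref{eq:change} this does not depend on \(\lambda\). So it defines a pluriharmonic function on the complement of the origin in the vector space \(H\). As \(\dim H\geq2\), it extends across the origin. Now compare its values at \(x\) and \(\epsilon x\), as in Lemma \ref{lem:volume}.
\end{proof}

\begin{lemma}\label{lem:local}
If \(L\in\mG^2\), then \(b_{L,H}\leq a_L-a_H\). If \(L\in\mL^2\setminus\mG^2\), then \(b_{L,H}=0\).
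\end{lemma}

\begin{proof}
Choose \(p\in\CP^n\) on \(L\) and on no hyperplane that does not contain \(L\). Work in an affine chart, and let \(e\) be the field of Lemma \ref{lem:dil1}. For each \(K\in\mH\) containing \(L\), let \(\mu_K\geq1\) be the real part of the eigenvalue of \(De(p)\) on \(T_p\CP^n/T_pK\). The flow multiplies the equation of \(K\) by a function whose modulus at \(p\) is \(e^{\tau\mu_K}\). Let \(H'\neq H\) be a second hyperplane containing \(L\).

The flow multiplies the volume form by \(e^{2n\tau}\). Evaluating at \(p\) with Lemma \ref{lem:volume}, we get \(\RE\tr De(p)-\sum_{K\supset L}a_K\mu_K=n\). The \(n-2\) eigenvalues along \(L\) have real part at least \(1\). Therefore
\begin{equation}\label{eq:scale1}
\mu_H+\mu_{H'}-\sum_{K\supset L}a_K\mu_K\leq2 .
\end{equation}
Next, \(\phi_\tau^*g=e^{2\tau}g\) gives \(\psi_h\circ\phi_\tau=\psi_{h\circ\phi_\tau}-2\tau\). By \eqref{eq:change},
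\[
\psi_h\circ\phi_\tau-\psi_h=\alpha_H\log\left|\frac{h\circ\phi_\tau}{h}\right|^2-2\tau \quad\text{on } H^\circ.
\]
Near \(p\) in \(H\), the function \(\psi_h-b_{L,H}\log|h'|^2\) is continuous. Taking the limit at \(p\) gives
\begin{equation}\label{eq:scale2}
b_{L,H}\,\mu_{H'}=\alpha_H\mu_H-1 .
\end{equation}

If \(L\in\mG^2\), then \(De(p)\) preserves three lines in the plane \(T_p\CP^n/T_pL\), so it is scalar there. All \(\mu_K\) are then equal to one number \(\mu\). By \eqref{eq:scale1}, \(1/\mu\geq1-a_L\). By \eqref{eq:scale2}, \(b_{L,H}=\alpha_H-1/\mu\leq a_L-a_H\).

If \(L\notin\mG^2\), add \eqref{eq:scale2} to the same equation with \(H\) and \(H'\) exchanged. By \eqref{eq:scale1} we get \(b_{L,H}\,\mu_{H'}+b_{L,H'}\,\mu_H\leq0\). Both terms are non-negative, so both vanish.
\end{proof}

\subsection{Proof of (1) \(\implies\) (2)}\label{sec:pf12}

Lemma \ref{lem:volume} gives (i) and (ii). If \(n=1\), then \(|\mH|\geq3\) and (iii) is automatic. If \(n\geq2\), then Lemmas \ref{lem:degree} and \ref{lem:local} give
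\[
1\leq\sum_{L\in\mG^2,\ L\subset H}a_L-B_Ha_H \qquad\text{for every } H .
\]
Multiplying by \(a_H\) and summing, we obtain \(N\leq2\sum_La_L^2-\sum_HB_Ha_H^2\). This says that \(Q(\ba)\geq0\). Proposition \ref{prop:welch} gives the opposite inequality. \qed

\section{Numerical constraints \(\implies\) PK metric}\label{sec:2to1}

We now assume (i), (ii) and (iii). In Sections \ref{sec:forms}--\ref{sec:unitary} we prove Theorem \ref{thm:unitary}. In Section \ref{sec:dil2} we construct local dilations of the resulting metric, and in Section \ref{sec:pf21} we show that it is a PK metric.

\subsection{Parallel Hermitian forms}\label{sec:forms}

Let \(\Gamma=\pi_1(V^\circ)\), and let \(\wind_H(\gamma)\) be the winding number of a loop \(\gamma\) about \(H\). The group \(\Gamma\) is generated by meridians, that is, by conjugates of small loops \(\gamma_H\) about the hyperplanes. The classes of the \(\gamma_H\) form a basis of \(H_1(V^\circ,\Z)\).

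Let \(\rho_t:\Gamma\to\GL(V)\) be the monodromy of \(\nabla^t\), and put \(\sigma_t(\gamma)=(\rho_{\bar t}(\gamma)^*)^{-1}\). Both are representations that depend holomorphically on \(t\in\C\). Since the \(A_H\) are Hermitian, both have the expansion
\begin{equation}\label{eq:first}
\Id+2\pi i\,t\sum_H\wind_H(\gamma)A_H+O(t^2).
\end{equation}
For real \(t\), a Hermitian operator \(k\) defines a \(\rho_t\)-invariant form exactly when
\begin{equation}\label{eq:inv}
k\,\rho_t(\gamma)=\sigma_t(\gamma)\,k \quad\text{for all }\gamma\in\Gamma .
\end{equation}

\begin{proposition}\label{prop:forms}
If \(n\geq2\), then \(\rho_t\) preserves a non-zero Hermitian form for every real \(t\).
\end{proposition}

\begin{proof}
We first show that \(\rho\) and \(\sigma\) are conjugate over \(\C[[t]]\). Suppose that \(\rho'\) is conjugate to \(\rho\) by a matrix \(\Id+O(t)\), and that
\[
\sigma(\gamma)=\rho'(\gamma)+t^jc(\gamma)+O(t^{j+1}) \quad\text{for some } j\geq2 .
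\]
By \eqref{eq:first}, this holds with \(\rho'=\rho\) and \(j=2\). Both representations are trivial modulo \(t\), so \(c\) is a homomorphism to the additive group \(\End V\). Thus \(c(\gamma)=\sum_H\wind_H(\gamma)c_H\). We check the hypotheses of Proposition \ref{prop:rigid}.

(R1) For \(0<t\leq1\), \ref{F:normal} shows that \(\rho_t(\gamma_H)\) is conjugate to \(\exp(2\pi itA_H)\). So \(\rho'(\gamma_H)\) and \(\sigma(\gamma_H)\) both solve \((M-\Id)(M-e^{2\pi ita_H}\Id)=0\), identically in \(t\). Subtracting the two equations and taking the coefficient of \(t^{j+1}\) gives \(A_Hc_H+c_HA_H=a_Hc_H\).

(R2) Let \(H\supset L\). Take a general point \(x\in L\), a vector \(y\in H\setminus L\), and a small \(\epsilon>0\). The torus
\[
x+\epsilon e^{i\varphi}(y+\epsilon e^{i\varphi'}\nu_H), \qquad \varphi,\varphi'\in[0,2\pi],
\]
lies in \(V^\circ\) and gives two commuting elements of \(\Gamma\). One winds once about each hyperplane containing \(L\) and about no other. The second is a meridian of \(H\). Their images commute under both \(\sigma\) and \(\rho'\). The coefficient of \(t^{j+1}\) in the difference of the two commutators is \(2\pi i([c_L,A_H]+[A_L,c_H])\), so this vanishes.

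(R3) The loop \(e^{i\varphi}x\) through the base point winds once about every hyperplane. Since \(\sum A_H=\Id\), both representations send it to \(e^{2\pi it}\Id\).

Hence \(c_H=[X,A_H]\) for some \(X\). Conjugating \(\rho'\) by \(\Id+t^{j-1}X/(2\pi i)\) makes it agree with \(\sigma\) modulo \(t^{j+1}\). The product of these successive conjugations converges in \(\C[[t]]\).

So the linear system \eqref{eq:inv}, in the \(N^2\) entries of \(k\), has a non-zero solution over \(\C[[t]]\). Its \(N^2\times N^2\) minors are entire functions of \(t\) with zero Taylor series, so they vanish for all \(t\). Thus \eqref{eq:inv} has a non-zero solution \(k\) for each real \(t\). The adjoint \(k^*\) is also a solution, and one of the Hermitian solutions \(k+k^*\) and \(i(k-k^*)\) is non-zero.
\end{proof}

\subsection{Parallel subbundles}\label{sec:irred}

Let \(x\) denote the Euler vector field of \(V\). Since \(A_Hx\,dh/h=A_H\,dx\), we have \(\nabla^tx=(1-t)\Id\). So \(x\) is parallel for \(\nabla^1\).

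\begin{lemma}\label{lem:irred}
Let \(0<t\leq1\), and let \(F\) be a non-zero proper subbundle of \(TV^\circ\) that is parallel for \(\nabla^t\). Then \(t=1\) and \(F=\C x\).
\end{lemma}

\begin{proof}
Along lines through the origin the connection form is scalar, so \(F\) descends to a subbundle of the trivial bundle with fibre \(V\) over \(\CP^n\setminus D\). Near a general point of \(H\), take the frame given by \ref{F:normal}. The local monodromy \(\exp(2\pi itA_H)\) has the same invariant subspaces as \(A_H\). So \(F\) is constant in this frame, and it extends across \(H^\circ\) as an \(A_H\)-invariant subbundle. Let \(\mathcal S\) be the set of hyperplanes whose meridians act trivially on \(F\). Along \(H^\circ\) we have \(F\subset H\) if \(H\in\mathcal S\), and \(\nu_H\in F\) otherwise.

Restrict to a general line in \(\CP^n\), parametrized by \(x_0+sx_1\) with \(x_1\in V^\circ\). There \(\nabla^t=d-t\sum A_H\,ds/(s-s_H)\). The residues are \(-tA_H\) at \(s_H\) and \(t\Id\) at infinity. Let \(G\subset V^*\otimes\mO\) be the annihilator of \(F\), let \(q\) be its rank, and let \(-\delta=\deg G=\deg F\). The residue theorem for \(\det F\) reads \(-\delta=t\sum_{H\notin\mathcal S}a_H-t(N-q)\). By (i), this is
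\[
\sum_{H\in\mathcal S}a_H=q+\delta/t .
\]
Write \(G\cong\bigoplus\mO(-\delta_i)\), where \(\delta_i\geq0\) and \(\sum\delta_i=\delta\). Each summand is spanned by a \(V^*\)-valued polynomial of degree \(\delta_i\). So all fibres of \(G\) lie in one subspace \(W\subset V^*\) of dimension at most \(q+\delta\). This subspace contains \(h\) for every \(H\in\mathcal S\). Hence
\[
q+\delta/t\leq m(W)\leq\dim W\leq q+\delta .
\]
As \(t\leq1\), equality holds throughout. By \eqref{eq:stable}, \(W=V^*\). Thus \(\mathcal S=\mH\), \(\delta=N-q>0\), and \(t=1\).

Now \(\Gamma\) acts trivially on \(F\), so \(F\) is spanned by single-valued parallel vector fields. In the frames above, these fields are constant and tangent to the hyperplanes. By Hartogs' theorem they are holomorphic on \(V\). They are homogeneous of degree \(t=1\), hence linear. By Lemma \ref{lem:scalar} they are multiples of \(x\).
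\end{proof}

\subsection{The flat unitary connection}\label{sec:unitary}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
(a) Existence is Proposition \ref{prop:forms}. Let \(0<t<1\). The kernel of an invariant form is an invariant subspace, so by Lemma \ref{lem:irred} every non-zero invariant form is non-degenerate.

Let \(I_+\) and \(I_-\) be the sets of \(t\in(0,1)\) for which there is a definite, respectively an indefinite, invariant form. They cover \((0,1)\). They are disjoint, because a definite and an indefinite form have a non-zero degenerate linear combination. They are closed, because a limit of invariant forms of norm \(1\) is non-degenerate. So one of them is all of \((0,1)\).

Suppose that it is \(I_-\). Take indefinite solutions \(k_t\) of \eqref{eq:inv} of norm \(1\), and a limit point \(k\) as \(t\to0\). By \eqref{eq:first}, \([k_t,A_H]=O(t)\). So \(k\) commutes with every \(A_H\), and is a non-zero scalar by Lemma \ref{lem:scalar}. But a limit of indefinite forms is not definite. Hence \(I_+=(0,1)\).

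(b) The quotient \(TV^\circ/\C x\) is the pullback of the tangent bundle of \(\CP^n\setminus D\), and \(\nabla^1\) induces a flat connection on it. The sections that are parallel along lines through the origin are those homogeneous of degree \(1\), that is, the pulled back ones. So the connection descends to a flat connection \(\nabla\) on \(T(\CP^n\setminus D)\). Its monodromy group is the image of the quotient \(\bar\rho\) of \(\rho_1\).

If \(n=1\), then \(\bar\rho\) is a character with \(\bar\rho(\gamma_H)=e^{2\pi ia_H}\), so it is unitary. Let \(n\geq2\). By (a), \(|\tr\rho_t(\gamma)|\leq N\) for \(0<t<1\), and hence for \(t=1\). So \(\tr\bar\rho=\tr\rho_1-1\) is bounded on \(\Gamma\). By Lemma \ref{lem:irred}, \(\bar\rho\) is irreducible. By Burnside's theorem, some elements \(\bar\rho(\gamma_i)\) form a basis of the matrix algebra. The linear coordinates \(M\mapsto\tr(M\bar\rho(\gamma_i))\) are bounded on \(\bar\rho(\Gamma)\). So this group is bounded, and it preserves an inner product.
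\end{proof}

Fix \(p=[x_0]\in\CP^n\) with \(|x_0|=1\), and use the chart \(x=x_0+s\), where \(s\in E=x_0^\perp\). For constant vector fields \(y,z\in E\) we have
\[
\nabla_yz=-\sum_Ha_H\frac{h(y)h(z)}{h(x)}\big(\nu_H-\langle\nu_H,x_0\rangle x\big).
\]
This is symmetric in \(y\) and \(z\), so \(\nabla\) is torsion-free. Let \(g\) be a parallel Hermitian metric. Then \(g\) is flat and K\"ahler, with Levi-Civita connection \(\nabla\). The same formula shows that near \(p\)
\begin{equation}\label{eq:chart}
\nabla=d-\sum_{H\ni p}A_H\frac{dh}{h}-C ,
\end{equation}
where \(C\) is a holomorphic \(1\)-form with values in \(\End E\).

\subsection{Dilations}\label{sec:dil2}

Put \(A_p=\sum_{H\ni p}A_H\).

\begin{lemma}\label{lem:eigen}
The eigenvalues of \(A_p\) lie in \([0,1)\).
\end{lemma}

\begin{proof}
Both \(A_p\) and \(\Id-A_p=\sum_{H\not\ni p}A_H\) are non-negative. The subspace \(W=\ker(\Id-A_p)\) is killed by \(A_H\) for \(H\not\ni p\). If \(H\ni p\), then \(A_p=A_H+\sum_{p\in L\subset H}(A_L-A_H)\) commutes with \(A_H\), so \(A_H\) preserves \(W\). Hence the orthogonal projection onto \(W\) commutes with every \(A_H\). By Lemma \ref{lem:scalar} it is scalar. Since \(x_0\notin W\), we get \(W=0\).
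\end{proof}

\begin{lemma}\label{lem:dil2}
Near \(p\) there is a holomorphic vector field \(e\), tangent to the hyperplanes, such that \(\nabla e=\Id\) and \(e(s)=(\Id-A_p)^{-1}s+O(|s|^2)\).
\end{lemma}

\begin{proof}
Let \(R(s)=s\) be the radial field, and write \(C_s(y)\) for the value of \(C\) at the point \(s\) on the vector \(y\). By Lemma \ref{lem:eigen}, \(\tau^{-A_p}\) is integrable on \((0,1)\). So the right side of
\[
e(s)=\int_0^1\tau^{-A_p}\big(s+C_{\tau s}(s)\,e(\tau s)\big)\,d\tau
\]
is a contraction on bounded holomorphic maps from a small ball to \(E\). Its fixed point has the stated expansion. Integration by parts gives \(\p_Re=A_pe+s+C_s(s)e\), which by \eqref{eq:chart} means \(\nabla_Re=R\).

Let \(y\) be a constant field and put \(Y=\nabla_ye-y\). Since \([R,y]=-y\), flatness gives \(\nabla_R\nabla_ye=\nabla_yR-\nabla_ye\). The vanishing of torsion gives \(\nabla_Ry=\nabla_yR-y\). Hence \(\nabla_RY=-Y\). On a complex line \(\tau\mapsto\tau s\) not contained in \(D\), this reads
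\[
\tau\,\frac{dY}{d\tau}=\big(A_p-\Id+O(\tau)\big)Y .
\]
Moreover \(Y\) is holomorphic at \(\tau=0\), because \(e(0)=0\) cancels the pole in \eqref{eq:chart}. If \(Y\) had a leading term \(\tau^jY_j\neq0\), then \(j+1\geq1\) would be an eigenvalue of \(A_p\). So \(Y=0\), that is, \(\nabla e=\Id\). In particular the residue \(A_He\) of \(\nabla e\) vanishes along \(H\), so \(e\) is tangent to \(H\).
\end{proof}

\subsection{Proof of (2) \(\implies\) (1)}\label{sec:pf21}

The metric \(g\) of Section \ref{sec:unitary} satisfies (P1). We check (P2) and (P3).

\runin{Step 1: cone angles}
Let \(p\in H^\circ\). By \ref{F:normal} there is a holomorphic frame \(v_1,\dots,v_n\) near \(p\) such that \(h^{a_H}v_1,v_2,\dots,v_n\) are parallel and \(v_2,\dots,v_n\) are tangent to \(H\). The monodromy about \(H\) multiplies the first of these fields by \(e^{2\pi ia_H}\neq1\) and fixes the others. So the first is orthogonal to the others, and after a constant change we may assume that the parallel frame is unitary.

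Write the field of Lemma \ref{lem:dil2} as \(e=\sum e_jv_j\). The equation \(\nabla e=\Id\) says that \(d(h^{-a_H}e_1),de_2,\dots,de_n\) is the coframe dual to the parallel frame. The functions \(e_j\) are coordinates at \(p\), because \(De(p)\) is invertible. Also \(e_1\) vanishes on \(H\). So \(e_1/h\) is a holomorphic unit, and \(h^{-a_H}e_1=z_1^{\alpha_H}\) for a local equation \(z_1\) of \(H\). With \(z_j=e_j\) for \(j\geq2\), this proves (P2).

\runin{Step 2: the distance extends}
Let \(p\in\CP^n\) be arbitrary, and let \(e\) be as in Lemma \ref{lem:dil2}. The linear part of \(e\) is positive Hermitian. So there is a small ball \(U\) about \(p\) in the chart that the flow \(\phi_{-\tau}\), \(\tau\geq0\), maps into itself and contracts to \(p\). The flow preserves \(D\), and \(\nabla e=\Id\) gives \(\phi_\tau^*g=e^{2\tau}g\).

Put \(r=|e|_g\) on \(U\setminus D\). Then \(r\circ\phi_{-\tau}=e^{-\tau}r\). By Lemma \ref{lem:bounds}, \(r\) is bounded, and therefore \(r(x)\to0\) as \(x\to p\). The backward orbit of \(x\) has length \(r(x)\).

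Given \(x,y\in U\setminus D\), join them by any path in \(U\setminus D\). Follow the backward orbits of \(x\) and \(y\) for time \(\tau\), and connect the endpoints by the image of this path under \(\phi_{-\tau}\). The length of that image tends to zero, so
\begin{equation}\label{eq:dist}
d_g(x,y)\leq r(x)+r(y).
\end{equation}
Hence \(d_g(x,y)\to0\) as \(x,y\to p\). By the triangle inequality, \(d_g\) extends continuously to \(\CP^n\times\CP^n\). By Lemma \ref{lem:bounds} it dominates a multiple of the Fubini--Study distance. So it is a metric, and it induces the usual compact topology. The space \((\CP^n,d_g)\) is the completion of the length space \(\CP^n\setminus D\), and is therefore a complete length space.

\runin{Step 3: conical neighbourhoods}
By Lemma \ref{lem:bounds} we may choose \(\epsilon>0\) smaller than the infimum of \(r\) on \(\p U\setminus D\). Let \(\Omega=\{r<\epsilon\}\) and \(\Sigma=\{r=\epsilon\}\), both taken inside \(U\setminus D\). The set \(\Omega\) is connected, since any path in \(U\setminus D\) can be flowed into it. Each forward orbit in \(\Omega\) reaches \(\Sigma\) without leaving \(U\). From \(\nabla e=\Id\) we get \(\grad(r^2/2)=e\), so \(|\grad r|=1\). The flow thus identifies \(\Omega\) with \((0,\epsilon)\times\Sigma\), and
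\[
g=dr^2+r^2g_\Sigma
\]
for a Riemannian metric \(g_\Sigma\) on \(\Sigma\).

A path in \(\CP^n\setminus D\) can leave \(\Omega\) only through \(\Sigma\). Hence \(d_g(p,\cdot)\) equals \(r\) on \(\Omega\), and is at least \(\epsilon\) on the rest of \(\CP^n\setminus D\). Moreover, a path between two points of \(\{r<\epsilon/3\}\) that leaves \(\Omega\) has length at least \(4\epsilon/3\). By \eqref{eq:dist}, such paths can be ignored in computing their distance. The same is true in the full cone over \(\Sigma\), so the two distances agree on \(\{r<\epsilon/3\}\).

Passing to completions, the ball of radius \(\epsilon/3\) about \(p\) is isometric to the ball of that radius about the tip of the Euclidean cone over the completion of \(\Sigma\). By \ref{F:lp}, \((\CP^n,d_g)\) is polyhedral. This proves (P3), and completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Appendix}

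We state the general results quoted in the text.

\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{F:normal} \emph{Normal form along a smooth divisor} \cite{takano}. Let \(d-M(z)\,dz_1/z_1-C\) be a flat connection on a trivial bundle near \(0\in\C^m\), where the matrix \(M\) and the matrix of \(1\)-forms \(C\) are holomorphic. Suppose that no two eigenvalues of \(M(0)\) differ by a non-zero integer. Then there is a holomorphic frame near \(0\) in which the connection is \(d-M(0)\,dz_1/z_1\).

\item\label{F:ext} \emph{Removable singularities} \cite{gr}. Let \(Z\) be a nowhere dense analytic subset of a complex manifold. A psh function on the complement of \(Z\) extends as a psh function if it is locally bounded above near \(Z\), or if \(\codim Z\geq2\). In particular, pluriharmonic functions extend across analytic sets of codimension at least \(2\).

\item\label{F:support} \emph{Support theorem} \cite[Chapter III, \S2]{demailly}. Let \(\psi\) be a psh function that is pluriharmonic outside a hypersurface with irreducible components \(Z_i\). Then there are constants \(b_i\geq0\) such that \(\psi-\sum b_i\log|f_i|^2\) is pluriharmonic, where the \(f_i\) are reduced local equations of the \(Z_i\).

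\item\label{F:lp} \emph{Local characterization of polyhedral spaces} \cite[Theorem 1.1]{lp}. A compact length space is polyhedral if and only if each point has a neighbourhood with an open isometric embedding into a Euclidean cone that takes the point to the tip.
\end{enumerate}

\end{document}
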